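\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\affine}{\mathrm{aff}}
\newcommand{\boundary}[1]{\mathrm{Bd}(#1)}
\newcommand{\ip}[2]{\langle #1, #2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}
\title{Short Proofs of the Local Combinatorial Properties
  of Well-Centered Triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A simplex is well-centered when its circumcenter is an interior point.
VanderZee, Hirani, Guoy, Zharnitsky, and Ramos proved that an interior
vertex of a tetrahedral mesh has at least $7$ neighbors if all
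tetrahedra are well-centered and at least $9$ if all triangles are,
that neither number can be raised, and that infinitely many vertex
links are excluded.  We derive these restrictions from one observation:
a vertex of the link and a facet of the link lying directly opposite it
cannot share an open halfspace whose boundary passes through the
central vertex.  No enumeration of triangulations is needed.  The
degree condition behind the bound $9$ gets a three-sentence proof, valid
in every dimension.  We also give a short proof of the One-Ring
Necessary Condition, and we verify sharpness on examples with integer
coordinates.
\end{abstract}

\section{Introduction}

A simplicial mesh is called \emph{$k$-well-centered} when every
$k$-simplex in it has its circumcenter in its relative interior, and
\emph{completely well-centered} when this holds for all $k\ge 1$.
In particular, a $2$-well-centered mesh is one whose triangles are all
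acute.  Such meshes have convenient orthogonal duals, which are used in
the covolume method~\cite{Nicolaides} and in Discrete Exterior
Calculus~\cite{Hirani}.  VanderZee et al.\ developed a method for
producing them by moving the vertices of a given mesh~\cite{WCT}, and
used it to triangulate several solids~\cite{Shapes}.

Moving vertices cannot help if the connectivity of the mesh is at fault.
VanderZee, Hirani, Guoy, Zharnitsky, and Ramos~\cite{VHGZR} found two
obstructions of this kind, both concerning the link of an interior
vertex.  The first is their One-Ring Necessary Condition for
$n$-well-centered meshes in $\RR^n$.  Its proof uses their Cylinder
Condition, a lemma on subdividing a simplex, and a walk along a generic
line through a possibly self-intersecting complex.  Applying it to each
small triangulation of $S^2$ in the catalog of Britton and
Dunitz~\cite{BD} gives the lower bound $7$.  The second obstruction
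limits the vertex degrees in the link when a tetrahedral mesh is
$2$-well-centered, and it gives the lower bound $9$.  Its proof uses
three lemmas and a case analysis of the orthogonal projections of
triangles of the link.

This paper reproves both obstructions and their consequences without
assuming any result of~\cite{VHGZR}.  The main simplification is to
examine a single facet of the link, the one met by the ray opposite a
chosen vertex.  We know of no earlier proofs other than those
of~\cite{VHGZR}, although we have not examined the
dissertation~\cite{Thesis}, to which that paper refers for further
details.  A related idea appears in a different problem: Adiprasito,
Avvakumov, and Karasev~\cite{AAK} use the signs of inner products
between vertices of a facet to keep the stars of opposite vertices of a
sphere disjoint.

\section{Results}

Section~\ref{sec:notation} fixes notation and records the observation
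about opposite facets.  In Sec.~\ref{sec:simplex} we prove (a)~the one
fact about circumcenters that we need (Lemma~\ref{lem:half}, the
Halfspace Condition).

Section~\ref{sec:nwc} treats $n$-well-centered meshes in $\RR^n$.  It
proves (b)~the One-Ring Necessary Condition (Thm.~\ref{thm:onering}).
Independently of that theorem, it shows that (c)~an interior vertex of
a $3$-well-centered mesh in $\RR^3$ has at least $7$ incident edges
(Cor.~\ref{cor:seven}), and that (d)~for every $m\ge4$ some link with
$m$ vertices is excluded (Cor.~\ref{cor:infinite}).

Section~\ref{sec:2wc} treats $2$-well-centered meshes.  We show that
(e)~in $\RR^n$, a link with $m$ vertices has maximum degree at most
$m-n-1$ (Thm.~\ref{thm:degree}), and hence that (f)~in $\RR^3$, an
interior vertex has at least $9$ incident edges (Cor.~\ref{cor:nine}).
Examples~\ref{ex:seven} and~\ref{ex:nine} show that (c) and~(f) are
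sharp.

Items (b), (c), (d), (f) are Theorem~13 and Corollaries~14, 15, 23
of~\cite{VHGZR}, in the numbering of the arXiv version, and (e) for
$n=3$ is Theorem~22 there.  Item~(a) is a weak form of their Cylinder
Condition, with a different proof.  Our proof of~(b) keeps their plan,
but replaces the walk by the classical no-retraction argument.  The
degree count in~(f), the excluded links in~(d), and the combinatorial
types of the two examples are also theirs.

\section{Definitions and Notation}
\label{sec:notation}

Throughout, $n\ge2$.  We write $c(\sigma)$ for the circumcenter of a
simplex $\sigma$, $\affine(\sigma)$ for its affine hull, and $u*\sigma$
for the cone on $\sigma$ with apex $u$.  A mesh is a simplicial complex
embedded in $\RR^n$.  A vertex $u$ is \emph{interior} if its link $L$ is
homeomorphic to $S^{n-1}$.  We always place $u$ at the origin and regard
the other vertices as vectors.

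The $(n-1)$-simplices of $L$ are its \emph{facets}, and two facets are
\emph{adjacent} if they meet in an $(n-2)$-simplex.  The number of
vertices of $L$, which is the number of edges at $u$, is denoted by $m$.
The degree of a vertex $v$ in $L$ is $d(v)$.  For $n=3$ we have $m\ge4$,
and Euler's formula gives $\sum_v d(v)=6m-12$.

Because the mesh is embedded, a ray from $u$ meets $L$ at most once.
Radial projection therefore embeds $L$ in the unit sphere, and by
invariance of domain it is onto.  So every ray from $u$ meets $L$
exactly once, and moving along rays defines a retraction
$r\colon\RR^n\setminus\{0\}\to L$.

For a vertex $v$ of $L$, we call a facet $F$ \emph{antipodal} to $v$ if
it contains $r(-v)$.  Such a facet exists, and it does not contain $v$,
since it is convex and does not contain the origin.  A linear function
that is positive at the vertices of $F$ is positive at $r(-v)$, a
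negative multiple of $v$.  Thus, for any vector $q$,
\begin{equation}
\label{eq:anti}
\ip{q}{w}>0\ \text{ for all vertices $w$ of $F$}
\quad\Longrightarrow\quad \ip{q}{v}<0.
\end{equation}
We will take $q$ to be a circumcenter in Sec.~\ref{sec:nwc} and a vertex
of $F$ in Sec.~\ref{sec:2wc}.

\section{A Property of the Well-Centered Simplex}
\label{sec:simplex}

\begin{lemma}[Halfspace Condition]
\label{lem:half}
Let $\sigma=a*\tau$ be an $n$-well-centered $n$-simplex, and let the
origin be a vertex of $\tau$.  Then $\ip{c(\tau)}{v}>0$ for every vertex
$v\ne0$ of $\sigma$.
\end{lemma}
\begin{proof}
Let $\alpha_v>0$ be the barycentric coordinates of $c=c(\sigma)$, so
that $\alpha_a(c-a)=\sum_{v\ne a}\alpha_v(v-c)$.  The vectors $v-c$ are
distinct and of equal length, and the sum has at least two terms.  The
triangle inequality gives $\alpha_a<1-\alpha_a$, that is,
$\alpha_a<1/2$.

Let $h$ be the component of $a$ orthogonal to the linear space
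$\affine(\tau)$.  As $c(\tau)$ is the orthogonal projection of $c$ onto
this space, $c(\tau)=c-\alpha_a h$.  For a vertex $v\ne0$ of $\sigma$,
the equation $\norm{v-c}=\norm{c}$ says that $\ip{c}{v}=\norm{v}^2/2$.
Also $\ip{h}{v}\le\norm{v}^2$, since $\ip{h}{v}=0$ for $v\ne a$ and
$\ip{h}{a}=\norm{h}^2$.  Hence
$\ip{c(\tau)}{v}\ge(1/2-\alpha_a)\norm{v}^2>0$.
\end{proof}

The vector $c(\tau)$ serves for the simplices on both sides of $\tau$.
Taking $\tau=u*(F\cap F')$ gives the following.

\begin{corollary}
\label{cor:pair}
If $u*L$ is $n$-well-centered and $F,F'$ are adjacent facets of $L$,
then there is a vector $q$ with $\ip{q}{w}>0$ for all vertices $w$ of
$F$ and of $F'$.
\end{corollary}

\section{Vertex Links in $n$-Well-Centered Meshes}
\label{sec:nwc}

We begin in arbitrary dimension and then specialize to tetrahedral
meshes.

\begin{theorem}[One-Ring Necessary Condition]
\label{thm:onering}
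Let $L$ be the link of an interior vertex $u$ of a mesh in $\RR^n$.
Suppose that $L$ is isomorphic to the boundary of a finite abstract
$n$-manifold complex $K$, and that each $n$-simplex of $K$ has at least
two of its $(n-1)$-faces in $\boundary{K}$.  Then $u*L$ is not
$n$-well-centered.
\end{theorem}
\begin{proof}
Suppose it is, and identify $\boundary{K}$ with $L$.  The vertices of
any $n$-simplex of $K$ are those of two adjacent facets of $L$.  So $K$
has the same vertices as $L$, and the inclusion of $L$ extends to a map
$f\colon K\to\RR^n$ that is affine on each simplex.  By
Corollary~\ref{cor:pair}, $f$ maps each $n$-simplex into a halfspace
$\{x:\ip{q}{x}>0\}$.  Hence $f$ misses the origin, and $r\circ f$
retracts $K$ onto its boundary.

No such retraction exists.  Indeed, modulo $2$ the sum of the facets of
$L$ is the boundary of the sum of the $n$-simplices of $K$.  A retraction
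would make this cycle a boundary in $L$, whereas it generates
$H_{n-1}(L;\mathbb{Z}/2)\cong\mathbb{Z}/2$.
\end{proof}

For the applications there is no need to construct a complex $K$.  The
next condition is enough.

\begin{proposition}[Antipodal Facet Condition]
\label{prop:anti}
Let $u*L$ be $n$-well-centered, and let $F$ be antipodal to a vertex $v$
of $L$.  Then no facet adjacent to $F$ contains $v$.
\end{proposition}
\begin{proof}
Otherwise the vector $q$ of Corollary~\ref{cor:pair} would
violate~\eqref{eq:anti}.
\end{proof}

\begin{corollary}
\label{cor:seven}
An interior vertex of a $3$-well-centered mesh in $\RR^3$ has at least
$7$ incident edges.
\end{corollary}
\begin{proof}
Let $v$ have maximum degree in $L$, and let $[xyz]$ be antipodal to $v$.
Write the three adjacent triangles as $[x'yz]$, $[xy'z]$, $[xyz']$.  By
Proposition~\ref{prop:anti}, $v$ is none of $x,y,z,x',y',z'$.  If
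$x',y',z'$ are distinct, then $m\ge7$.

Otherwise, say, $y'=z'$.  Then three triangles close up around $x$, so
the only neighbors of $x$ are $y,z,y'$.  Thus $v$ is not adjacent to $x$,
and the maximum degree is at most $m-2$.  Summing degrees gives
$6m-12\le3+(m-1)(m-2)$, or $(m-3)(m-6)\ge1$.  Since $m\ge4$, again
$m\ge7$.
\end{proof}

To check examples we use the definition in the following form.  Suppose
that $p=\beta_1v_1+\beta_2v_2+\beta_3v_3$ satisfies
$\ip{p}{v_i}=\norm{v_i}^2$ for $i=1,2,3$.  Then $p/2$ is the circumcenter
of the tetrahedron $u*[v_1v_2v_3]$, which is therefore $3$-well-centered
exactly when
\begin{equation}
\label{eq:test}
\beta_1,\beta_2,\beta_3>0
\quad\text{and}\quad \beta_1+\beta_2+\beta_3<2.
\end{equation}

\begin{example}[Seven edges]
\label{ex:seven}
Let $A=(1,1,1)$, $B_1=(0,-1,-1)$, and $C_1=(-6,5,5)$, and obtain
$B_2,B_3$ and $C_2,C_3$ by shifting the coordinates cyclically to the
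right.  Since $2A+B_1+B_2+B_3=0$, the origin is interior to
$[AB_1B_2B_3]$.  For $\{i,j,k\}=\{1,2,3\}$ we have
$C_i=16A+11B_j+11B_k$, so the ray through $C_i$ subdivides the cone over
$[AB_jB_k]$ into three cones.  These subdivisions produce an embedded
mesh $u*L$ with $m=7$.  Up to permutations of the coordinates, $L$ has
three kinds of triangle, and each satisfies~\eqref{eq:test}:
\[
\begin{array}{|c|c|c|}
\hline
v_1,v_2,v_3 & p & (\beta_1,\beta_2,\beta_3)\\
\hline
B_1,B_2,B_3 & (-1,-1,-1) & (1,1,1)/2\\
A,B_3,C_1 & (-71,49,55)/11 & (5,66,120)/121\\
B_2,B_3,C_1 & (-53,37,37)/8 & (43,43,127)/128\\
\hline
\end{array}
\]
So the mesh is $3$-well-centered, and Corollary~\ref{cor:seven} is sharp.
\end{example}

\begin{corollary}
\label{cor:infinite}
For each $m\ge4$, some triangulation of $S^2$ with $m$ vertices is not
the link of an interior vertex in any $3$-well-centered mesh in $\RR^3$.
\end{corollary}
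\begin{proof}
Corollary~\ref{cor:seven} covers $m\le6$.  For larger $m$ take the
bipyramid over an $(m-2)$-gon, and let $v$ be an apex.  Every triangle
that misses $v$ is adjacent to one that contains $v$, which is
incompatible with Proposition~\ref{prop:anti}.
\end{proof}

\section{Vertex Links in $2$-Well-Centered Meshes}
\label{sec:2wc}

The restrictions in this section depend only on the face angles at $u$.
These angles are all acute exactly when $\ip{v}{w}>0$ for every edge
$[vw]$ of $L$.

\begin{theorem}
\label{thm:degree}
Let $u$ be an interior vertex of a mesh in $\RR^n$ at which all face
angles are acute.  Then $d(v)\le m-n-1$ for every vertex $v$ of its
link.  In particular, for $n=3$ no vertex of the link has degree $m-3$
or more.
\end{theorem}
\begin{proof}
Let $F$ be antipodal to $v$.  Each vertex $q$ of $F$ has positive inner
product with all the vertices of $F$, so $\ip{q}{v}<0$
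by~\eqref{eq:anti}.  Hence none of the $n$ vertices of $F$ is equal or
adjacent to $v$.
\end{proof}

The bipyramids of Corollary~\ref{cor:infinite} have a vertex of degree
$m-2$, so they are excluded from $2$-well-centered meshes as well.

\begin{corollary}
\label{cor:nine}
An interior vertex of a $2$-well-centered mesh in $\RR^3$ has at least
$9$ incident edges.
\end{corollary}
\begin{proof}
Summing degrees gives $6m-12\le m(m-4)$, or $(m-5)^2\ge13$.  Since
$m\ge4$, this forces $m\ge9$.
\end{proof}

The bound is attained even by a completely well-centered mesh.  The
example below is an integer variant of the numerical one
in~\cite{VHGZR}.

\begin{example}[Nine edges]
\label{ex:nine}
Take the points
\[
A=(0,0,10),\quad B=(3,3,1),\quad C=(6,0,-5),\quad D=(0,6,-7)
\]
and their images under changes of sign of the first two coordinates,
nine points in all.  Write $B'=(3,-3,1)$, $B''=(-3,3,1)$,
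$C'=(-6,0,-5)$, and $D'=(0,-6,-7)$.

The origin is interior to the triangle $[ADD']$, whose plane separates
$C$ from $C'$.  So the cones over the six faces of the bipyramid with
equator $ADD'$ and apices $C,C'$ tile $\RR^3$.  Since
$B=\frac{7}{10}A+\frac12C+\frac12D$, we may subdivide the cone over
$[ACD]$ at $B$, and likewise its three mirror images.  Since
$B+B'=C+\frac{7}{10}A$ and $B+B''=D+\frac{9}{10}A$, we may then flip the
edge $[AC]$ to $[BB']$ and the edge $[AD]$ to $[BB'']$, and likewise
their mirror images.  The four flips involve disjoint pairs of
triangles, and the result is an embedded mesh $u*L$ with $m=9$.

Each tetrahedron of this mesh is congruent to one of the following five,
all of which satisfy~\eqref{eq:test}:
\[
\begin{array}{|c|c|c|c|}
\hline
v_1,v_2,v_3 & p & (\beta_1,\beta_2,\beta_3)
  & \text{squared sides of }[v_1v_2v_3]\\
\hline
A,B,B' & (3,0,10) & (9,5,5)/10 & (99,99,36)\\
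C,B,B' & (52,0,-23)/7 & (121,61,61)/147 & (54,54,36)\\
D,B,B'' & (0,218,-141)/27 & (641,340,340)/729 & (82,82,36)\\
B,C,D & (157,217,-324)/42 & (360,919,1339)/1764 & (54,82,76)\\
C,D,D' & (1,0,-255)/21 & (14,1525,1525)/1764 & (76,76,144)\\
\hline
\end{array}
\]
The triangles at $u$ have squared sides $(100,19,99)$, $(19,19,36)$,
$(19,61,54)$, $(19,85,82)$, $(61,85,76)$, or $(85,85,144)$.  In each of
these triples, and in each triple in the last column of the table, the
largest entry is less than the sum of the other two.  So all triangles
are acute, and the mesh is completely well-centered.
\end{example}

\section{Conclusions}

The bounds $7$ and $9$ have a common source.  Each kind of
well-centeredness places certain small parts of the link in an open
halfspace, and a vertex together with its antipodal facet fits in no
such halfspace.  In a $3$-well-centered tetrahedral mesh the parts are
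pairs of adjacent facets.  In a $2$-well-centered mesh they consist of a
vertex and its neighbors.

Theorem~\ref{thm:degree} also supplies an extension of the
$2$-well-centered theory to higher dimensions, which was asked for
in~\cite{VHGZR}.  We have not addressed another question raised there:
is the One-Ring Necessary Condition the only obstruction to a
triangulation of $S^2$ occurring as a link in a $3$-well-centered mesh?

\end{document}
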